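\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\dd}{\mathrm{d}}

\title[Balanced $\SU(3)$-structures of cohomogeneity one]{A short proof of the non-existence theorem for balanced $\SU(3)$-structures of cohomogeneity one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cohomogeneity one actions, balanced metrics, $\SU(3)$-structures}

\begin{document}

\begin{abstract}
Alonso and Salvatore proved that a simply connected six-manifold of cohomogeneity one has no invariant balanced non-K\"ahler $\SU(3)$-structure, unless its principal orbits are modelled on $(\su(2)\oplus\su(2),\Delta\R)$. We give a short proof which needs no structure equations, no classification of cohomogeneity one manifolds and no smoothness conditions at singular orbits. The same argument shows that the exceptional case does not occur on compact manifolds.
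\end{abstract}

\maketitle

\section{Introduction}

An $\SU(3)$-structure $(g,J,\Psi)$ on a six-manifold $M$ consists of an almost Hermitian structure $(g,J)$ and a $(3,0)$-form $\Psi$ with $\operatorname{Re}\Psi\wedge\operatorname{Im}\Psi=\frac23\omega^3$, where $\omega=g(J\cdot,\cdot)$. It is \emph{balanced} if
\[
\dd\Psi=0,\qquad \dd\omega^2=0,
\]
and \emph{non-K\"ahler} if $\dd\omega$ is not identically zero. The first equation says that $J$ is integrable and $\Psi$ is holomorphic. The second is the condition studied by Michelsohn \cite{Mic}.

These equations are the part of the Hull--Strominger system \cite{Hull,Str} that involves only $\omega$ and $\Psi$, when $\Psi$ has constant norm. Balanced metrics on compact complex homogeneous spaces were studied in \cite{FGV}. Alonso and Salvatore \cite{AS} took the next step and considered \emph{cohomogeneity one manifolds}: connected manifolds on which a compact Lie group $G$ acts with principal orbits $G/K$ of codimension one. Their main theorem \cite[Theorem B]{AS} states that if $M$ is simply connected, and $G$ is connected and acts almost effectively, then there is no invariant balanced non-K\"ahler $\SU(3)$-structure unless
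\begin{equation}\label{pair}
(\fg,\fk)\cong(\su(2)\oplus\su(2),\Delta\R).
\end{equation}
Here $\fg$ and $\fk$ are the Lie algebras of $G$ and $K$, and $\Delta\R$ is spanned by $(E,E)$, with $E=\operatorname{diag}(i,-i)$. Their work has since been used and extended in the study of the IIB system \cite{FG}.

The proof in \cite{AS} starts from a list of candidate pairs $(\fg,\fk)$, and computes with generic invariant forms and Hitchin's quartic invariant in explicit bases. For compact $M$ it also uses Hoelscher's classification results \cite{Hoe1,Hoe2}, an obstruction from \cite{Mic}, and expansions at a singular orbit. We prove the theorem without any of these tools. The first step is local and makes no assumption on the topology of $M$.

\begin{theoremA}
Let a compact connected Lie group $G$ act almost effectively and with cohomogeneity one on a connected six-manifold $M$, with principal isotropy group $K$. If $G$ preserves a balanced non-K\"ahler $\SU(3)$-structure, then either $\fk=0$ or \eqref{pair} holds.
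\end{theoremA}

The second step gives the theorem of Alonso and Salvatore, with one further conclusion.

\begin{theoremB}
Under the hypotheses of Theorem A, suppose that $M$ is simply connected. Then \eqref{pair} holds, and $M$ is not compact.
\end{theoremB}

The hardest case in \cite{AS} is that of $S^3\times S^3$. Here all compact manifolds are handled by one observation. Contracting $\Psi$ with two commuting symmetries gives the differential of a holomorphic function, which must be constant. The two vector fields are therefore proportional over $\C$ at every point, and this is incompatible with five-dimensional orbits. The observation applies equally to the pair \eqref{pair}, which was left open in \cite{AS}.

Several ingredients come from earlier work. The contraction is the multi-moment map construction of Madsen and Swann \cite[Sect.~2]{MS}, which we combine with the maximum principle. Podest\`a and Raffero \cite{PR} used contractions with Killing fields, in a similar spirit, to restrict the symmetries of compact symplectic half-flat manifolds. The inclusion $\fk\subseteq\su(2)$ is the starting point of \cite{PS} and \cite{AS}, and the fundamental group argument in Sect.~\ref{noncompact} is that of \cite[Sect.~3]{AS}; both are proved again below. When $\fk=\su(2)$ we use that invariant Hermitian metrics are locally conformally K\"ahler. Angella and Pediconi \cite[Theorems A and B]{AP} established this phenomenon for B\'erard-Bergery manifolds; see also \cite[Sect.~2]{FG}. We obtain the identity we need directly from $\dd^2=0$.

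Section~\ref{prelim} lists the textbook facts that we use, and Sect.~\ref{isotropy} describes the isotropy representation. Theorems A and B are proved in Sects.~\ref{proofA} and~\ref{proofB}. We end with an example showing that the exception \eqref{pair} is needed.

\section{Preliminary notions}\label{prelim}

Throughout, $G$ is compact and connected. Its action is almost effective, which means that only finitely many elements act trivially.

\subsection{Cohomogeneity one manifolds}\label{coh}

Let $M$ be a cohomogeneity one $G$-manifold with an invariant metric $g$, not necessarily complete. We need two standard facts; see \cite{Mos} and \cite[Chapters IV and VI]{Bre}.

\begin{enumerate}
\item The union of the principal orbits is dense. Each principal orbit has an invariant neighbourhood $I\times G/K$, with $I$ an open interval, on which $G$ acts through the second factor and $g=\dd t^2+g_t$.
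\item If $M$ is not compact, then it is either $\R\times G/K$ or a vector bundle over an orbit $G/H$ with unit sphere bundle $G/K$. In both cases, $M$ is homotopy equivalent to $G/H$ for a closed subgroup $H\supseteq K$ such that $H/K$ is a point or a sphere.
\end{enumerate}

\subsection{Compact Lie algebras}\label{lie}

We have $\fg=\mathfrak z\oplus[\fg,\fg]$, where $\mathfrak z$ is the centre and $[\fg,\fg]$ is semisimple. The group $\pi_1(G)$ is finitely generated and abelian, of rank $\dim\mathfrak z$. The compact semisimple Lie algebras of dimension at most eight are
\begin{equation}\label{list}
0,\qquad \su(2),\qquad \su(2)\oplus\su(2),\qquad \su(3),
\end{equation}
of dimensions $0$, $3$, $6$ and $8$.

\section{Invariant $\SU(3)$-structures and the isotropy representation}\label{isotropy}

Let $(g,J,\Psi)$ be an invariant $\SU(3)$-structure on a cohomogeneity one six-manifold $M$. Take a neighbourhood $I\times G/K$ of a principal orbit as above, and put $\xi=\partial/\partial t$. At a point $p=(t,eK)$, write
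\[
T_pM=\C\xi\oplus V,
\]
where $\C\xi=\langle\xi,J\xi\rangle$ and $V\cong\C^2$ is its orthogonal complement.

The group $K$ fixes $\xi$ and $J\xi$. On $V$ it preserves the Hermitian metric and the complex volume form $\iota_\xi\Psi$, so it acts through a homomorphism $K\to\SU(V)$. An element of the kernel is an isometry fixing $p$ and acting trivially on $T_pM$, hence trivially on $M$. The kernel is therefore finite, and $\fk$ embeds in $\su(V)\cong\su(2)$. Thus $\fk$ is $0$, $\R$ or $\su(2)$.

The tangent space of the orbit is $\fg/\fk\cong\xi^\perp=\langle J\xi\rangle\oplus V$. Since $K$ is compact, we get an isomorphism of real $K$-modules
\begin{equation}\label{module}
\fg\cong\fk\oplus\R\oplus V,
\end{equation}
where $K$ acts trivially on $\R$.

\section{Proof of Theorem A}\label{proofA}

We show that $\fk=\R$ implies \eqref{pair}, and that $\fk=\su(2)$ implies $\dd\omega=0$.

\subsection{Case $\fk=\R$}

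A generator $A$ of $\fk$ acts on $V$ as a nonzero element of $\su(2)$. By \eqref{module}, the eigenvalues of $\operatorname{ad}A$ on $\fg$ are
\[
0,\ 0,\ \pm ic,\ \pm ic
\]
for some $c>0$. Hence $\dim[\fg,\fg]\geq4$. As $\dim\fg=6$, the list \eqref{list} gives $\fg=\su(2)\oplus\su(2)$. After conjugation, $A=(xE,yE)$ with $x,y\geq0$, and then the eigenvalues of $\operatorname{ad}A$ are $0,0,\pm2ix,\pm2iy$. So $x=y$, which is \eqref{pair}.

\subsection{Case $\fk=\su(2)$}

By \eqref{module}, we have $\dim\fg=8$, and $[\fk,\fg]\cong\fk\oplus V$ has dimension $7$. The list \eqref{list} shows that $\fg$ is semisimple. Consequently $\pi_1(G)$ is finite, and so is $\pi_1(G/K)$.

On $I\times G/K$, consider the invariant one-form $\eta=\iota_\xi\omega=-\dd t\circ J$. Since $J$ is integrable, $\dd\eta=2i\partial\bar\partial t$ has type $(1,1)$. The complex $K$-modules $\C\xi$ and $V$ are irreducible and inequivalent. By Schur's lemma, the $K$-invariant real $(1,1)$-forms on $T_pM$ are thus spanned by $\omega$ and $\dd t\wedge\eta$. Therefore
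\begin{equation}\label{deta}
\dd\eta=a\,\omega+b\,\dd t\wedge\eta
\end{equation}
for smooth functions $a,b$ of $t$.

The function $a$ has no zeros. Indeed, if $a(t_0)=0$, then the pull-back of $\eta$ to $\{t_0\}\times G/K$ is closed. This orbit is compact with finite fundamental group, so the pull-back is exact and vanishes somewhere. But $J\xi$ is tangent to the orbit and $\eta(J\xi)=1$.

Differentiating \eqref{deta} gives
\begin{equation}\label{domega}
0=a\,\dd\omega+(a'-ab)\,\dd t\wedge\omega .
\end{equation}
Wedge this with $\omega$. Since $2\,\omega\wedge\dd\omega=\dd\omega^2=0$ and $\dd t\wedge\omega^2$ is nowhere zero, we find $a'=ab$. Now \eqref{domega} yields $\dd\omega=0$. This holds near every principal orbit, and hence on $M$ by density. Theorem A is proved. \qed

\section{Proof of Theorem B}\label{proofB}

If $\fk=0$, then $\dim\fg=5$. In view of \eqref{list},
\begin{equation}\label{centre}
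\fk=0\quad\Longrightarrow\quad\dim\mathfrak z\geq2 .
\end{equation}
By Theorem A, it is enough to exclude compact $M$, and to exclude $\fk=0$ for non-compact $M$.

\subsection{The compact case}

\begin{lemma}\label{key}
Let $(M,J)$ be a compact simply connected complex threefold with a closed, nowhere vanishing $(3,0)$-form $\Psi$. If $X$ and $Y$ are commuting real vector fields preserving $\Psi$, then $X_p$ and $Y_p$ are linearly dependent in the complex vector space $(T_pM,J)$, for every $p\in M$.
\end{lemma}

\begin{proof}
The form $\alpha=\iota_Y\iota_X\Psi$ has type $(1,0)$. Cartan's formula gives $\dd\iota_X\Psi=\mathcal L_X\Psi=0$, and then
\[
\dd\alpha=\mathcal L_Y\iota_X\Psi=\iota_{[Y,X]}\Psi+\iota_X\mathcal L_Y\Psi=0 .
\]
Since $M$ is simply connected, $\alpha=\dd f$ for some $f\colon M\to\C$. As $\dd f$ has type $(1,0)$, the function $f$ is holomorphic, and so it is constant by compactness. Thus $\Psi(X,Y,\cdot)=0$. The claim follows because $\Psi_p$ is a complex volume form on $(T_pM,J)$.
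\end{proof}

Suppose that $M$ is compact, and let $p$ be a point with isotropy group $K$. In both cases of Theorem A we can write $\fg=\mathfrak a\oplus\mathfrak b$, where $[\mathfrak a,\mathfrak b]=0$ and neither summand lies in $\fk$. For the pair \eqref{pair}, take the two copies of $\su(2)$. For $\fk=0$, take a line in $\mathfrak z$, which exists by \eqref{centre}, and any complement.

Evaluating the action fields at $p$ gives two nonzero subspaces $\mathfrak a\cdot p$ and $\mathfrak b\cdot p$ of $T_pM$. By Lemma~\ref{key}, any nonzero vector of the first spans the same complex line as any nonzero vector of the second. Hence $\fg\cdot p=\mathfrak a\cdot p+\mathfrak b\cdot p$ lies in one complex line. This is impossible, since $\dim(\fg\cdot p)=5$.

\subsection{The non-compact case}\label{noncompact}

Let $H$ be as in Sect.~\ref{coh}(2). The fibration $G/K\to G/H$ gives an exact sequence
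\[
\pi_1(H/K)\longrightarrow\pi_1(G/K)\longrightarrow\pi_1(G/H)\cong\pi_1(M)=1 .
\]
As $H/K$ is a point or a sphere, $\pi_1(G/K)$ is cyclic. If $\fk=0$, then $G\to G/K$ is a covering, so $\pi_1(G)$ is cyclic too. But $\pi_1(G)$ has rank at least two by \eqref{centre}. Hence $\fk\neq0$, and Theorem B is proved. \qed

\medskip

Replacing an arbitrary compact group by its identity component, and dividing by the kernel of the action, we obtain the following.

\begin{corollary}
No balanced non-K\"ahler $\SU(3)$-structure on a compact simply connected six-manifold is invariant under a cohomogeneity one action.
\end{corollary}

For $S^3\times S^3$ this is stated in \cite[Sect.~5]{AS}. The proof above includes the action $(k,l)\cdot(x,y)=(kxl^{-1},kyl^{-1})$ of $\SU(2)\times\SU(2)$ on that manifold, which has type \eqref{pair} and so falls outside \cite[Theorem B]{AS}.

\begin{remark}
Local examples of type \eqref{pair} are given in \cite[Sect.~4.1]{AS}. The exception remains necessary for complete metrics, as one sees by perturbing a K\"ahler example without changing its volume form. For related constructions, see \cite{FWW}, \cite[Sect.~5]{Fei} and \cite{GG}.

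Let $M$ be the total space of $\mathcal O(-1)^{\oplus2}\to\C\mathrm P^1$. The complement of the zero section is the set of nonzero tensors $z\otimes w\in\C^2\otimes\C^2$. There the orbits of $\SU(2)\times\SU(2)$ have type \eqref{pair}, and they are the level sets of $r=\log(|z|^2|w|^2)$. Put $\theta=-\dd r\circ J$. Then $\dd\theta=\sigma_1+\sigma_2$, where $\sigma_1,\sigma_2$ are the pull-backs of a Fubini--Study form by $[z]$ and $[w]$. Positive functions $h,u,v$ of $r$ define an invariant Hermitian form $\omega=h\,\dd r\wedge\theta+u\,\sigma_1+v\,\sigma_2$, with
\begin{align*}
\omega^3&=6huv\,\dd r\wedge\theta\wedge\sigma_1\wedge\sigma_2,\\
\dd\omega&=\dd r\wedge\big((u'-h)\sigma_1+(v'-h)\sigma_2\big),\\
\dd\omega^2&=2\big((uv)'-h(u+v)\big)\,\dd r\wedge\sigma_1\wedge\sigma_2 .
\end{align*}
Candelas and de la Ossa \cite{CO} constructed a complete invariant $\SU(3)$-structure on $M$ with $\dd\omega_0=\dd\Psi=0$. Its form $\omega_0$ is of the above type, with coefficients $h_0,u_0,v_0$ such that $u_0-v_0=c$ is a positive constant.

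Let $W=h_0u_0v_0$ and $P=u_0v_0+\varepsilon\chi$, where $0\neq\chi\in C_c^\infty(\R)$. Define $h$ and $u>v$ by
\[
h=W/P,\qquad uv=P,\qquad u+v=P'/h .
\]
At $\varepsilon=0$ the quadratic equation for $u,v$ has the simple positive roots $u_0,v_0$. So for small $\varepsilon$ the functions $h,u,v$ are smooth and positive, and they equal $h_0,u_0,v_0$ outside the support of $\chi$. The formulas above show that $(\omega,\Psi)$ is a complete balanced $\SU(3)$-structure on $M$. If it is K\"ahler, then $u-v=c$ and $v'=W/(v(v+c))$. The function $v_0$ solves the same equation and agrees with $v$ for large $r$, so $v=v_0$ and $\varepsilon=0$. Every small $\varepsilon\neq0$ therefore gives a non-K\"ahler example.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS}
\textsc{Alonso, I., Salvatore, F.}: \emph{On the existence of balanced metrics on six-manifolds of cohomogeneity one}. Ann. Global Anal. Geom. \textbf{61}, 309--331 (2022), and the subsequent Correction. References are to the corrected text, arXiv:2003.03826

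\bibitem{AP}
\textsc{Angella, D., Pediconi, F.}: \emph{On cohomogeneity one Hermitian non-K\"ahler metrics}. arXiv:2010.08475

\bibitem{Bre}
\textsc{Bredon, G.E.}: \emph{Introduction to Compact Transformation Groups}. Academic Press, New York (1972)

\bibitem{CO}
\textsc{Candelas, P., de la Ossa, X.}: \emph{Comments on conifolds}. Nucl. Phys. B \textbf{342}, 246--268 (1990)

\bibitem{Fei}
\textsc{Fei, T.}: \emph{Some torsional local models of heterotic strings}. arXiv:1508.05566

\bibitem{FGV}
\textsc{Fino, A., Grantcharov, G., Vezzoni, L.}: \emph{Astheno-K\"ahler and balanced structures on fibrations}. Int. Math. Res. Not., no.~22, 7093--7117 (2019)

\bibitem{FG}
\textsc{Foscolo, L., Garcia-Fernandez, M.}: \emph{Cohomogeneity one solutions of the IIB system}. arXiv:2609.28280

\bibitem{FWW}
\textsc{Fu, J., Wang, Z., Wu, D.}: \emph{Form-type Calabi--Yau equations}. arXiv:0908.0577

\bibitem{GG}
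\textsc{Grajales, B., Grama, L.}: \emph{Inhomogeneous balanced non-K\"ahler metrics on complex projective spaces}. arXiv:2610.24116

\bibitem{Hoe1}
\textsc{Hoelscher, C.A.}: \emph{Classification of cohomogeneity one manifolds in low dimensions}. Pac. J. Math. \textbf{246}, 129--185 (2010)

\bibitem{Hoe2}
\textsc{Hoelscher, C.A.}: \emph{Diffeomorphism type of six-dimensional cohomogeneity one manifolds}. Ann. Global Anal. Geom. \textbf{38}, 1--9 (2010)

\bibitem{Hull}
\textsc{Hull, C.}: \emph{Superstring compactifications with torsion and space-time supersymmetry}. In: Superunification and Extra Dimensions (Turin, 1985), 347--375 (1986)

\bibitem{MS}
\textsc{Madsen, T.B., Swann, A.}: \emph{Multi-moment maps}. Adv. Math. \textbf{229}, 2287--2309 (2012). arXiv:1012.2048

\bibitem{Mic}
\textsc{Michelsohn, M.L.}: \emph{On the existence of special metrics in complex geometry}. Acta Math. \textbf{149}, 261--295 (1982)

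\bibitem{Mos}
\textsc{Mostert, P.S.}: \emph{On a compact Lie group acting on a manifold}. Ann. of Math. (2) \textbf{65}, 447--455 (1957); Errata, \textbf{66}, 589 (1957)

\bibitem{PR}
\textsc{Podest\`a, F., Raffero, A.}: \emph{On the automorphism group of a symplectic half-flat 6-manifold}. arXiv:1802.09412

\bibitem{PS}
\textsc{Podest\`a, F., Spiro, A.}: \emph{Six-dimensional nearly K\"ahler manifolds of cohomogeneity one}. J. Geom. Phys. \textbf{60}, 156--164 (2010)

\bibitem{Str}
\textsc{Strominger, A.}: \emph{Superstrings with torsion}. Nucl. Phys. B \textbf{274}, 253--284 (1986)

\end{thebibliography}

\end{document}
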